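\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{Gordian Paper Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1:}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the topology of a paper band does not determine it up to bending, however long the band is. For every isotopy class of cylinders or Moebius bands in space, and for every sufficiently large aspect ratio, the space of smooth isometric embeddings in that class has infinitely many components. In particular, paper has Gordian unknots. We also prove that every isotopy class contains arbitrarily long bands of width $1$ all of whose bendings fit inside a ball of radius $1+\epsilon$.
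\end{abstract}

\section{Introduction}

\subsection{Slides and Flips}

Here are two ways to fold a rectangle of width $1$ so that its short sides land end to end on one line.

The first uses a $1\times\sqrt3$ rectangle, the one from which the triangular Moebius band is made. A diagonal has length $2$ and cuts the rectangle into two triangles. Pleat each triangle like a fan hinged at its $60$ degree corner, and close the fan against the diagonal. The rectangle collapses to a needle of length $2$, and each short side covers half of the needle. We call this a {\it slide}.

The second uses a $1\times2$ rectangle. Fold the two corners of one long side onto the midpoint of the other long side, as when starting a paper airplane. We call this a {\it flip}.

Glue many slides and flips in a cycle, all along the same needle. The result is a long band collapsed to a needle with some triangular fins. If we look down the needle through a microscope, there is room to arrange the paper along a knot diagram, with as many crossings as we like, at almost no cost in length. We will show that a large enough number of crossings holds every rectangle in place, even when the crossings cancel topologically.

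\subsection{The Bending Question}

\noindent{\bf Definition:}
Let $\Sigma=\R\times[0,1]$. Let $M_\lambda$ be the quotient of $\Sigma$ by one of the maps
\[
(x,y)\to(x+\lambda,y),\qquad (x,y)\to(x+\lambda,1-y).
\]
A {\it paper band of aspect ratio $\lambda$} is a smooth isometric embedding $\phi:M_\lambda\to\R^3$. Its {\it type} is the isotopy class of its image. The type is determined by the knot type of the centerline and by the number of half-twists, which is even for a cylinder and odd for a Moebius band. A {\it bending} is a path of paper bands of one aspect ratio, continuous in the uniform topology.

\medskip
There are two basic questions about the space of paper bands of a given type and aspect ratio: is it empty, and is it connected?

Much is known about the first question. Every type occurs when $\lambda$ is large. See [{\bf CK}] and [{\bf KU}] for the Moebius case. R.~Schwartz [{\bf S}] proved the Halpern--Weaver conjecture that a paper Moebius band has $\lambda>\sqrt3$, and N.~Montgomery and Schwartz [{\bf MS}] proved that a twisted paper cylinder has $\lambda>2$. A.~Hennessey [{\bf H}] showed that a bounded aspect ratio allows any number of twists.

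The second question is the subject of the title of B.~Halpern and C.~Weaver's paper [{\bf HW}]. They show that a round cylinder can be turned inside out through isometric immersions exactly when $\lambda>\pi$, and through embeddings when $\lambda>\pi+2$. So this obstruction disappears once the band is long. P.~R{\o}gen [{\bf R}] proved that isotopic flat surfaces with boundary are isotopic through flat surfaces, if the flat metric is allowed to change along the way. These results suggest that a long enough paper band should be as flexible as its topology allows. For instance, one expects to be able to open any long, unknotted, untwisted paper loop into a round one.

\subsection{Results}

We show that this expectation fails for every type and at every large length.

\begin{theorem}[Main]
For every type there is a $\Lambda$ with the following property. For every $\lambda>\Lambda$ there are infinitely many paper bands of this type and of aspect ratio $\lambda$, no two of which are joined by a bending.
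\end{theorem}

Some of these bands cannot be opened up to any appreciable extent.

\begin{theorem}[Confinement]
For every type and every $\epsilon>0$ there are paper bands of this type, of arbitrarily large aspect ratio, such that every band obtained from one of them by bending lies in a ball of radius $1+\epsilon$.
\end{theorem}

Thus there is an unknotted and untwisted loop of ideal paper, an inch wide and more than a mile long, no two points of which can be pulled more than $2.01$ inches apart.

\step{Outline of the Proofs}
A paper band is foliated by straight segments which cross it, called {\it bends}. Their preimages are the {\it pre-bends}. We work with {\it ruled bands}, a class which contains the paper bands and their limits. See \S\ref{ruled}.

A {\it marking} is a sequence of vertical unit segments $\pi_j\subset\Sigma$, $j\in\Z$, ordered from left to right. We call these the {\it cuts}. One endpoint $v_j$ of $\pi_j$ is its {\it tip} and the other endpoint $f_j$ is its {\it foot}. {\it Cell} $j$ is the rectangle between $\pi_j$ and $\pi_{j+1}$. If $v_j$ and $v_{j+1}$ lie on opposite sides of $\Sigma$, we call it an {\it S-cell} and put $\ell_j=\sqrt3$. Otherwise we call it an {\it F-cell} and put $\ell_j=2$. We always require at least three S-cells between any two F-cells. We have an {\it $\eta$-marking} of $\phi$ if, for all $j$, the length of cell $j$ is within $\eta$ of $\ell_j$ and
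\begin{equation}
\label{marking}
|\phi(v_j)-\phi(v_{j+1})|\geq2-\eta,\qquad
|\phi(f_j)-\phi(f_{j+1})|\leq\eta.
\end{equation}
A marking of a band must descend to $M_\lambda$. There the cells will always spell a cyclic word
\[
W=(SS)^a(SFSS)^k
\]
with $n=2a+4k\geq4$ letters. The ideal length of $W$ is
\[
\lambda_W=\ell_1+\dots+\ell_n=2\sqrt3\,a+(2+3\sqrt3)\,k.
\]

From now on $0<\eta\leq\eta_1$, where $\eta_1$ is a small absolute constant. We write $o(1)$ for a quantity which tends to $0$ with $\eta$, {\it uniformly over all words and all bands}. In \S\ref{crossing} we attach integers $w_1,\dots,w_n$, the {\it crossing numbers}, to an embedded ruled band with an $\eta$-marking. They are locally constant functions of the band and the marking.

An {\it I-pattern} is a pair of bends which lie end to end on one line. In \S\ref{proofI} we prove

\begin{lemma}[I]
Suppose that a sequence of embedded ruled bands with $\eta$-markings converges to a marked ruled band $\phi$, and that $|w_j|\to\infty$. Then $\phi$ has an I-pattern whose pre-bends are within $o(1)$ of $\pi_j$ and $\pi_{j+1}$. The two bends meet at the ends which are near the feet.
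\end{lemma}

The idea is that two disjoint bends which nearly cross transversally cannot wind around each other. So unbounded linking can only build up where bends become collinear.

In \S\ref{proofL} we prove

\begin{lemma}[L]
For each $W$ and $\eta$ there is an $N$ with the following property. Suppose that an embedded ruled band of aspect ratio at most $\lambda_W+\eta^2/600$ has an $\eta$-marking which spells $W$ and has all $|w_j|\geq N$. Then it has an $(\eta/2)$-marking which spells $W$ and has the same crossing numbers.
\end{lemma}

The idea is that the I-pattern in cell $j$ uses up length $\ell_j$. Almost no paper is left over, and so no cell can move far from its ideal shape. Since Lemma L improves the marking, a bending can never destroy it. This is the lock.

In \S\ref{proofD} we use knot diagrams to prove

\begin{lemma}[D]
For every type there is an $a_0$ with the following property. Let $a\geq a_0$, and let $k$ have the parity of the number of half-twists. For every $N$ and every $\lambda\in(\lambda_W,\lambda_W+\eta^2/600]$ there is a paper band of this type and of aspect ratio $\lambda$, with an $\eta$-marking which spells $W$ and has all $|w_j|\geq N$. If the centerline is unknotted we can take $a_0=0$.
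\end{lemma}

In \S\ref{end} we deduce both theorems from Lemmas L and D. We reach {\it every} large $\lambda$ because $\sqrt3$ and $2$ are incommensurable and the margin $\eta^2/600$ does not depend on $W$.

\step{Remarks}
(1) For the unknotted untwisted cylinder, the word $SSSS$ already gives infinitely many components when $\lambda$ is slightly larger than $4\sqrt3$. For the ordinary Moebius band, $SFSS$ does the same when $\lambda$ is slightly larger than $2+3\sqrt3$.

\noindent
(2) The isometry groups of $M_\lambda$ and $\R^3$ have finitely many components. So the Main Theorem remains true if we forget parametrizations or identify mirror images.

\noindent
(3) Lemma L does not assume smoothness. Making sharp creases along bends does not help to open the lock.

\subsection{Additional Material and Context}

The plan of finding a pattern of two bends by topology, and then estimating length, comes from the T-patterns of [{\bf S}]. Unlimited winding in bounded length was first achieved by the escape accordion of [{\bf H}], which E.~Denne and T.~Patterson [{\bf DP}] applied to families of knots. The slide is a relative of that accordion. Rounding the creases of a polygonal model is a method of [{\bf Sa}] and [{\bf HW}].

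An unknot which cannot be untied under some physical constraint is called {\it Gordian}. See [{\bf PPS}] for this question in the case of thick rope. A.~Coward and J.~Hass [{\bf CH}] found a split link of thick ropes which cannot be pulled apart. J.~Cantarella and H.~Johnston [{\bf CJ}] found stuck unknots among polygons with fixed edge lengths. We know of no earlier proof that Gordian unknots exist for paper.

All the proofs are in \S2. In \S3 we give a consequence for experiments and mention some open questions.

\section{Proofs of the Results}

\subsection{Ruled Bands}
\label{ruled}

A {\it ruled strip} is a $1$-Lipschitz map $\phi:\Sigma\to\R^3$, together with a bounded $2$-Lipschitz function $s:\R\to\R$, such that $\phi$ is an isometry on each segment
\[
\big[(t-s(t)/2,\,0),\ (t+s(t)/2,\,1)\big].
\]
These segments are the pre-bends, and their images, which are straight, are the bends. The Lipschitz condition on $s$ says that pre-bends do not cross. They may share endpoints. The pre-bends cover $\Sigma$. An interior point lies on exactly one of them, and this one depends continuously on the point and on $s$.

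A {\it ruled band} is a ruled strip which descends, with its pre-bends, to $M_\lambda$. It is {\it embedded} if it is injective on $M_\lambda$. Every paper band has a continuous foliation by bends. This is [{\bf S}, Proposition 2.2] for Moebius bands and [{\bf MS}, Lemma 2.1] for cylinders. So every paper band is an embedded ruled band. We never need the foliation to be unique, or to vary continuously during a bending.

\begin{lemma}
\label{compact}
Every sequence of ruled strips with $(1/100)$-markings has a subsequence along which the maps, the pre-bends and the cuts converge locally uniformly, after translations of $\Sigma$ and $\R^3$.
\end{lemma}

\startproof
Translate so that $\pi_0$ lies over $0$ and $\phi(f_0)=0$. Cell $j$ has length between $1$ and $2.01$, and its image lies within $3$ of $\phi(f_j)$. The points $\phi(f_j)$ move by at most $1/100$ per cell. So a pre-bend of horizontal extent $|s|$ has $|s|\leq6+(|s|+2)/100$, and hence $|s|<7$. Now apply the Arzel\`a--Ascoli Theorem.
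\endproof

\subsection{Tight Strips}
\label{tight}

A ruled strip with a $0$-marking is {\it tight}. By Lemma \ref{compact}, any sequence of $\eta$-marked strips with $\eta\to0$, each based at any cut we like, has a tight subsequential limit. This is what we mean below by {\it compactness}. It is the source of the uniformity in $W$.

In a tight strip all the feet have one image, which we take to be the origin. Consecutive tips then go to opposite unit vectors, which we take to be $\pm e_3$. The {\it height} of a point $x\in\Sigma$ is $\phi(x)\cdot e_3$. In any marked strip, the {\it base} $b_j$ is the part of the boundary line through $f_j$ which lies in cells $j-1$ and $j$.

We need an elementary fact.
\begin{itemize}
\item[$(*)$] If a $1$-Lipschitz map is an isometry on a segment $pq$, and on a segment joining an interior point $o$ of $pq$ to a point $r$, then it is an isometry on the triangle $pqr$.
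\end{itemize}
Indeed, if $o=tp+(1-t)q$, the identity
\[
|r-o|^2=t|r-p|^2+(1-t)|r-q|^2-t(1-t)|p-q|^2
\]
holds in both the domain and the range. So the three distances between $p,q,r$ are preserved. A $1$-Lipschitz map of a triangle with this property is an isometry.

\begin{lemma}
\label{shape}
A tight strip has the following properties.
\begin{enumerate}
\item Suppose cell $j$ is an F-cell, and let $g$ be the midpoint of $f_jf_{j+1}$. Then $E=\phi(g)$ is a horizontal unit vector. The creases $gv_j$ and $gv_{j+1}$ cut the cell into three triangles, and $\phi$ is an isometry on each. No pre-bend crosses a crease.
\item Suppose $x\in b_j$ lies in an S-cell, at distance $\xi$ from $f_j$. Then
\[
|\phi(x)|^2\leq1-\xi(\sqrt3-\xi),\qquad \phi(x)\cdot\phi(v_j)\leq0.
\]
If $x$ has height $0$ then $\xi\leq1/\sqrt3$. Also, $\phi(x)$ is within $\sqrt3/2$ of the vertical axis.
\item The image of $\phi$ lies in the closed unit ball. The only points of $\partial\Sigma$ sent to the unit sphere are the tips and the points $g$.
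\end{enumerate}
\end{lemma}

\startproof
(1) The side $v_jv_{j+1}$ has length $2$, so it is mapped isometrically and its midpoint goes to $0$. Take a pre-bend ending at this midpoint, of horizontal extent $|s|$. The image of its other end has norm $\sqrt{1+s^2}$. But that end is at distance $\big|1-|s|\big|$ from a foot. Hence $s=0$ and the other end is $g$. By $(*)$ the middle triangle is mapped isometrically, so $E$ is a horizontal unit vector. It follows that the distances between the vertices of each corner triangle are preserved as well. Each corner triangle is folded flat onto the middle one. So a segment which crosses a crease is not mapped isometrically.

(2) Let $v$ be the other tip of the cell. Then $\phi$ is an isometry on $v_jf_j$ and on $v_jv$. Take an interior point $r$ of the triangle $v_jf_jv$. The pre-bend through $r$ either ends at $v_j$ or crosses one of these two sides. In either case, using $(*)$ in the second, we get $|\phi(r)-\phi(v_j)|=|r-v_j|$. By continuity this holds for $r=x$. Writing $X=\phi(x)$ and $V=\phi(v_j)$, we have
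\[
|X-V|^2=1+\xi^2,\qquad |X|\leq\xi,\qquad |X+V|\leq\sqrt3-\xi.
\]
The first and third relations give the bound on $|X|^2$, by the parallelogram law. The first and second give $2X\cdot V=|X|^2-\xi^2\leq0$. In case of equality we have $\xi^2\leq1-\xi(\sqrt3-\xi)$, that is, $\xi\leq1/\sqrt3$. The distance from $X$ to the axis is at most $\min(\xi,\sqrt3-\xi)$.

(3) For boundary points this follows from (1) and (2). Every other point lies on a pre-bend.
\endproof

\subsection{The Crossing Numbers}
\label{crossing}

\noindent{\bf The Arcs:}
Let $\kappa<1/1000$ be a small positive constant, to be fixed in a moment. Put $\kappa_j=\kappa$ for even $j$ and $\kappa_j=2\kappa$ for odd $j$. Given $\rho\in[0,\kappa]$, we define an arc $c_j\subset\Sigma$ which runs alongside $b_j$. On each side of $\pi_j$ it extends a horizontal distance $1.7$ into an S-cell, or $0.9$ into an F-cell. At horizontal distance $\xi$ from $\pi_j$, its distance from $b_j$ is $\rho$ for $\xi\leq1/4$, is $\kappa_j$ for $\xi\geq1/2$, and is linear in between. The arcs $c_j$ and $c_{j+1}$ are disjoint. They are also disjoint in $M_\lambda$, because $n\geq4$.

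A {\it contact} consists of points $x\in c_j$ and $y\in c_{j+1}$ with $\phi(x)=\phi(y)$, and of pre-bends $A\ni x$ and $B\ni y$ whose images are collinear. We orient $A$ away from the line containing $b_j$, and $B$ away from the line containing $b_{j+1}$.

\begin{lemma}
\label{contact}
If $\kappa$ is small enough, the following holds at every contact of every tight strip. The bends $\phi(A)$ and $\phi(B)$ point in opposite directions, and $A$ and $B$ are within $1/10$ of $\pi_j$ and $\pi_{j+1}$. If $\rho=0$ then $A=\pi_j$ and $B=\pi_{j+1}$.
\end{lemma}

\startproof
Normalize so that $\phi(v_j)=e_3$. Let $A$ run from $x_0$ to $x_1$. By Lemma \ref{shape}, pre-bends have length at most $2$, and hence horizontal extent at most $\sqrt3$. So $|x-x_0|\leq4\kappa$ and $x_0\in b_j$. Since $A$ crosses no crease, we have $x_1\in b_i$ for some $i=j\pm1$ such that the cell between $\pi_i$ and $\pi_j$ is an S-cell. By Lemma \ref{shape}, $x_0$ has height at most $0$ and $x_1$ has height at least $0$. In the same way, $B$ runs from height at least $0$ to height at most $0$.

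Suppose that the two bends point in the same direction. Then both lie at height $0$. Let $\xi_0$ and $\xi_1$ be the signed distances of $x_0$ and $x_1$ from $f_j$ and $f_i$, counted positively into the S-cell. By Lemma \ref{shape} both are at most $1/\sqrt3$. Since the feet go to the origin,
\[
\sqrt{1+(\sqrt3-\xi_0-\xi_1)^2}=|\phi(x_0)-\phi(x_1)|\leq|\xi_0|+|\xi_1|.
\]
If $\xi_0$ or $\xi_1$ is negative, the right side is at most $2/\sqrt3-\xi_0-\xi_1$, which is less than the left side. So both lie in $[0,1/\sqrt3]$. Then the left side is at least $2/\sqrt3$ and the right side is at most $2/\sqrt3$. Hence $\xi_0=\xi_1=1/\sqrt3$, and $\phi(A)$ is a segment of length $2/\sqrt3$ centered at the origin. Since $1/\sqrt3>1/2$, the point $x$ is at distance $\kappa_j$ from $b_j$. Therefore
\[
|\phi(x)|=(1-2\kappa_j)/\sqrt3,\qquad\text{and likewise}\qquad
|\phi(y)|=(1-2\kappa_{j+1})/\sqrt3.
\]
These numbers differ, a contradiction.

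So the bends point in opposite directions. The distance between their terminal points is then at least $|A|+|B|-8\kappa$, and it is at most $2$. Consider a limit of such contacts as $\kappa\to0$. In the limit $|A|=|B|=1$, and the terminal points go to the unit sphere. So $A$ is vertical, and Lemma \ref{shape}(3) shows that $x_1=v_j$. Thus $A=\pi_j$, and likewise $B=\pi_{j+1}$. This gives the bound $1/10$ for small $\kappa$.

If $\rho=0$, this bound shows that $x$ and $y$ are the initial points of $A$ and $B$. The same argument then applies without the error $8\kappa$.
\endproof

We fix $\kappa$ as in Lemma \ref{contact}.

\step{The Direction}
For a marked strip let $u=\phi(v_j)-\phi(f_j)$. If cells $j-1,j,j+1$ are all S-cells, put $e=u$. Otherwise exactly one of them is an F-cell. Let $g$ be the midpoint of its two feet, and put
\begin{equation}
\label{tilt}
e=u\pm u\times\big(\phi(g)-\phi(f_j)\big).
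\end{equation}
We regard the choice of sign, for each such $j$, as part of the marking. Define
\[
\Psi:c_j\times c_{j+1}\to\R^3,\qquad\Psi(x,y)=\phi(x)-\phi(y).
\]

We claim that, for a tight strip, $\Psi$ sends the boundary of this square into the complement of the closed ray $[0,\infty)e$. Normalize so that $u=e_3$. Then $e=e_3$ or $e=e_3\pm e_3\times E$. Let $x$ be an endpoint of $c_j$. The case of an endpoint of $c_{j+1}$ is the same. Lemma \ref{shape} gives the following.
\begin{enumerate}
\item If $x$ is in an S-cell, its height is less than $-0.9$. The height of $y$ is at least $-2\kappa$. So $\Psi\cdot e_3<0$.
\item If $x$ is in the F-cell, then $\phi(x)=0.9E+\kappa_je_3$. If $y$ is in an S-cell, then $\Psi\cdot E\geq0.9-\sqrt3/2-2\kappa>0$, whereas $e\cdot E=0$.
\item If $x$ and $y$ are both in the F-cell, then $\Psi$ is a nonzero vector in the span of $e_3$ and $E$. This plane does not contain $e$.
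\end{enumerate}
This proves the claim. By compactness there is an absolute $\eta_0>0$ such that the claim holds for all $\eta_0$-markings and all $\rho\in[0,\kappa]$. We will take $\eta_1$ much smaller than $\eta_0$.

\step{The Definition}
For an embedded ruled band with an $\eta_0$-marking, $\Psi$ never vanishes. Orient the arcs from left to right. We define $w_j$ to be the intersection number of $\Psi$ with the ray $(0,\infty)e$ in $\R^3-\{0\}$. In other words, $w_j$ is the signed number of times that $\phi(c_j)$ passes over $\phi(c_{j+1})$, as seen from the direction $e$.

This number is unchanged by any homotopy during which $\Psi$ avoids $0$ and the boundary of the square avoids the ray. So $w_j$ does not depend on $\rho$. For the same reason it is a locally constant function of the embedding, in the uniform topology, and of the marking. Note that the definition does not involve the bends.

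\subsection{Proof of Lemma I}
\label{proofI}

Let $\phi_m\to\phi$ be the given sequence. When $m$ is large, we can move the marking of $\phi_m$ to the limit marking through $2\eta$-markings. This does not change $w_j$. So we use one marking throughout. Fix $\rho>0$. Then $c_j$ and $c_{j+1}$ lie in the interior of $\Sigma$, and the maps $\Psi_m$ converge uniformly to $\Psi$.

\step{There is a Contact}
Suppose that $\phi$ has no contact. The zero set $K$ of $\Psi$ is a compact subset of the interior of the square. For $(x,y)\in K$, the bends of $\phi$ through $x$ and $y$ are not collinear. So they cross transversally, at a point interior to both.

Hence $K$ has a neighborhood $R$ in the interior of the square, a finite union of closed rectangles, with the following property. For all large $m$ and all $(x,y)\in R$, the bends of $\phi_m$ through $x$ and $y$ make an angle bounded away from $0$ and $\pi$, and their projections along their common normal cross at interior points. Since $\phi_m$ is embedded, the two bends are not coplanar. So there is a unique common unit normal $\nu_m(x,y)$ with
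\[
\Psi_m\cdot\nu_m>0.
\]
It is continuous on $R$. The normal lines converge uniformly, and $R$ has finitely many components. So along a subsequence $\nu_m$ converges uniformly to some $\nu$, and $\Psi\cdot\nu\geq0$.

Choose a continuous function $\chi\geq0$ on the square which is supported in $R$ and positive on $K$. The maps $\Psi_m+t\chi\nu_m$, for $t\in[0,1]$, never vanish and all agree on the boundary. So we may compute $w_j(\phi_m)$ from $\Psi_m+\chi\nu_m$. These maps converge uniformly to $\Psi+\chi\nu$, and this limit has no zeros. Indeed, where $\chi>0$ it has positive dot product with $\nu$, and where $\chi=0$ we are outside $K$. The limit also sends the boundary of the square off the ray. Therefore $w_j(\phi_m)$ is eventually constant along the subsequence. This contradicts $|w_j|\to\infty$.

\step{The Contact Gives an I-Pattern}
By Lemma \ref{contact} and compactness, we may choose $\eta_1$ so small that at every contact of $\phi$, for every $\rho$, the bends point in opposite directions and the pre-bends are within $1/8$ of the cuts. In particular, $x$ and $y$ are at distance $\rho$ from $b_j$ and $b_{j+1}$.

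We have found a contact for each $\rho>0$. Let $\rho\to0$ and take a limit. We get two collinear bends which start at one point and go in opposite directions. This is an I-pattern, and it is a contact with $\rho=0$. By the last statement of Lemma \ref{contact} and compactness, its pre-bends are within $o(1)$ of $\pi_j$ and $\pi_{j+1}$. This proves Lemma I.

\subsection{Proof of Lemma L}
\label{proofL}

Put $\gamma=\eta^2/600$. Suppose that no $N$ works. Then there is a sequence of counterexamples $\phi_m$ with $\min_j|w_j|\to\infty$. By Lemma \ref{compact} we may assume that they converge to an $\eta$-marked ruled band $\phi$ of aspect ratio $\lambda\leq\lambda_W+\gamma$.

By Lemma I, for each $j$ there is an I-pattern whose pre-bends $A_j$ and $B_j$ are within $o(1)$ of $\pi_j$ and $\pi_{j+1}$. We choose these periodically in $j$. Let $p_j$ and $q_j$ be their endpoints near the tips. Then
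\[
|\phi(p_j)-\phi(q_j)|=2+\sigma_j,\qquad\sigma_j:=|A_j|+|B_j|-2\geq0.
\]
The points $q_{j-1}$ and $p_j$ lie near $v_j$ on the same boundary line, but they may come in either order. Put $\delta_j=|p_j-q_{j-1}|$. We must show that no length can be saved by letting neighboring I-patterns overlap.

\step{Moving a Tip}
Let $r$ be the other endpoint of $A_j$. Let $u$ and $u'$ be the unit vectors along $\phi(A_j)$ and $\phi(B_{j-1})$ which point towards $\phi(p_j)$ and $\phi(q_{j-1})$. The segments joining $r$ to $p_j$ and to $q_{j-1}$ are within $o(1)$ of vertical. So
\[
\big(\phi(q_{j-1})-\phi(r)\big)\cdot u\leq|q_{j-1}-r|\leq|A_j|+o(1)\delta_j.
\]
Subtracting $(\phi(p_j)-\phi(r))\cdot u=|A_j|$, and then exchanging the roles of the two bends, we get
\[
\big(\phi(q_{j-1})-\phi(p_j)\big)\cdot u\leq o(1)\delta_j,\qquad
\big(\phi(p_j)-\phi(q_{j-1})\big)\cdot u'\leq o(1)\delta_j.
\]
Both pre-bends are near $\pi_j$, so $|u-u'|=o(1)$. Also $|\phi(p_j)-\phi(q_{j-1})|\leq\delta_j$. Hence the components of $\phi(p_j)-\phi(q_{j-1})$ along $u$ and along $u'$ both have absolute value at most $o(1)\delta_j$.

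\step{The Length Estimate}
Of the two points $q_{j-1}$ and $p_j$, let $q'_{j-1}$ be the left one and $p'_j$ the right one. Let $h_j$ be the horizontal distance from $p'_j$ to $q'_j$. Then
\begin{equation}
\label{sum}
\lambda=\sum_{j=1}^n(h_j+\delta_j).
\end{equation}
Project to the line of the $j$th I-pattern. The previous step gives
\[
|p'_j-q'_j|\geq|\phi(p'_j)-\phi(q'_j)|\geq2+\sigma_j-o(1)(\delta_j+\delta_{j+1}).
\]
The left side equals $h_j$ for an F-cell and $\sqrt{1+h_j^2}$ for an S-cell. The function $\sqrt{d^2-1}$ takes the value $\sqrt3$ at $d=2$, and its derivative lies between $1$ and $2$ for $d\geq3/2$. So in both cases, if $\eta_1$ is small,
\[
t_j:=h_j-\ell_j+\tfrac14(\delta_j+\delta_{j+1})\geq\sigma_j\geq0.
\]
Equation \ref{sum} now reads
\begin{equation}
\label{key}
\sum_{j=1}^n\big(t_j+\tfrac12\delta_j\big)=\lambda-\lambda_W\leq\gamma.
\end{equation}
All the terms are nonnegative. Therefore $\sigma_j\leq t_j\leq\gamma$ and $\delta_j\leq2\gamma$ for every $j$.

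\step{The New Marking}
Take new cuts whose tips are the points $p_j$. The length of the new cell $j$ differs from $\ell_j$ by at most $t_j+\frac54(\delta_j+\delta_{j+1})\leq6\gamma$. The images of its tips are at least $2-2\gamma$ apart. The pre-bends $A_j$ and $B_j$ have length at most $1+\gamma$, and so horizontal extent at most $\sqrt{3\gamma}$. Their endpoints near the feet have the same image. So the images of the two new feet are at most $2\sqrt{3\gamma}+2\gamma$ apart.

All these errors are at most $6\sqrt\gamma<\eta/4$. Hence the new marking is an $(\eta/2)$-marking of $\phi_m$ for large $m$. The new cuts are within $o(1)$ of the old ones. So, if $\eta_1$ is small, we can slide the old marking of $\phi_m$ to the new one through $\eta_0$-markings. The crossing numbers do not change. Thus $\phi_m$ is not a counterexample. This proves Lemma L.

\subsection{Proof of Lemma D}
\label{proofD}

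\noindent{\bf Diagrams:}
A {\it diagram} for $W$ is a polygonal knot diagram in a convex polygon $Q$, divided into $n$ {\it passes} which alternate with $n$ short straight segments. The segments are labeled by the letters of $W$. We require the following.
\begin{itemize}
\item The passes are alternately {\it upper} and {\it lower}. At each crossing an upper pass goes over a lower pass.
\item The F-segments lie inside distinct sides of $Q$. The rest of the diagram lies in the interior of $Q$.
\end{itemize}
Number the passes so that segment $j$ joins pass $j$ to pass $j+1$. Let $d_j$ be the signed number of crossings between these two passes.

Any knot diagram can be divided into overpasses and underpasses. So our knot has a diagram for some word $(SS)^{a_0}$, and we may assume that a lower pass borders the outer region. Pull this pass out into a finger without crossings which runs along $k$ sides of $Q$. Subdividing the finger gives a diagram for $W$, for any $a\geq a_0$. For the unknot we just subdivide a simple closed curve. In both cases we arrange that the first letter of each block $SFSS$ leads from a lower pass to an upper pass.

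\step{Adding Crossings}
Let $\Delta$ be a disk in the interior of $Q$ whose boundary misses the segments and crosses the upper passes exactly once. We can reroute the upper pass in question so that it spirals $m$ times along $\partial\Delta$, for any $m\in\Z$. Rerouting an overpass does not change the knot type.

Consider a block $SFSS$. Call its segments $P_1,P_2,P_3,P_4$, and call the three passes between them $X,Y,X'$. So $P_2$ is the F-segment, $X$ and $X'$ are upper, and $Y$ is lower. The upper passes, with their segments attached, are disjoint arcs, and each meets $\partial Q$ in at most one segment. So they do not separate $Q$. We can therefore join $P_1$ to $P_3$ by an arc $\beta$ which otherwise avoids them. Let $\Delta$ be a thin neighborhood of
\[
P_1\cup\beta\cup P_3\cup X'\cup P_4.
\]
The only upper pass which meets $\partial\Delta$ is $X$. The pass $Y$ has exactly one end in $\Delta$. So spiraling changes the signed number of crossings between $X$ and $Y$ by $\pm m$. It does not affect the numbers $d_j$ at the other F-segments. In this way we make $|d_j|\geq N$ at every F-segment.

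Next let $\Delta$ be a thin neighborhood of a single S-segment $j$. Spiraling now adds any integer we like to $d_j$. It adds the same integer to the writhe and changes no other $d_i$. There are at least two S-segments. So we can make all $|d_j|\geq N$ and also give the writhe any prescribed value.

\step{Fans}
Consider a flat triangle with angle $\theta$ at one vertex. Suppose that two segments in space, with a common endpoint, have the lengths of the two sides at this vertex and make an angle $\theta'\in(0,\theta]$. Join their directions by a spherical zigzag of length $\theta$. We can take the zigzag to be a graph over the great arc between the two directions, to agree with this arc outside its middle third, and to be as close to the arc as we like. Coning off the zigzag gives a piecewise isometric embedding of the triangle which takes the two sides to the two segments. We call it a {\it fan}. It lies as close as we like to the plane sector between the segments.

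\step{A Polygonal Band}
Place the diagram in a horizontal plane, and shrink it until its total length is a small number $\tau$. Over each upper pass erect the vertical strip with heights in $[\tau,1+\tau]$. Over each lower pass erect the one with heights in $[-1-\tau,-\tau]$. These strips are embedded and disjoint.

Over the two ends of each segment we now have an upper and a lower vertical unit edge. Let $P$ be the top of the upper edge and $P'$ the bottom of the lower edge. Then $d=|P-P'|$ lies in $(2,2+3\tau)$. We join the two edges by a folded rectangle.

At an S-segment we use a $1\times\sqrt{d^2-1}$ rectangle. We send one diagonal to $PP'$. We map one half by a fan at $P$, between the upper edge and $PP'$. We map the other half by a fan at $P'$, between $P'P$ and the lower edge. The two sectors lie in the vertical plane over the segment. The one at $P$ lies below the line $PP'$ and the one at $P'$ lies above it.

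At an F-segment we use a $1\times d$ rectangle, divided into three triangles as in Lemma \ref{shape}. Let $G$ be the point obtained by adding the outward unit normal of $Q$ to the midpoint of $PP'$. We send the middle triangle isometrically to $PGP'$. We map one corner triangle by a fan at $P$, between the upper edge and $PG$. This is possible because
\[
\cos\theta'=\frac{1+\tau}{|P-G|}>\frac1{|P-G|}=\cos\theta.
\]
We map the other corner triangle by a fan at $P'$ in the same way. The two sectors lie on opposite sides of the plane $PGP'$. These sectors and the middle triangle lie over an isosceles triangle which is erected on the segment and points out of $Q$. The triangles erected on different sides of $Q$ are disjoint.

If the fans are close enough to their sectors, the result is an embedded polygonal band of aspect ratio $\lambda_\tau=\lambda_W+O(\tau)$. It is a ruled band. The bends are the vertical segments over the passes, the rays of the fans, and the segments from $G$ to $PP'$.

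The centerline has the knot type of the diagram. The band is a Moebius band exactly when $k$ is odd. Over the passes the bends are vertical, which gives the blackboard framing. So the number of half-twists is twice the writhe plus a constant which is not affected by rerouting passes. We choose the writhe so as to get the required type.

\step{Its Crossing Numbers}
Put the cut $\pi_j$ at the middle of pass $j$. Its tip is the top endpoint for an upper pass and the bottom endpoint for a lower pass. This is an $O(\tau)$-marking which spells $W$. For small $\tau$, the arc $c_j$ runs along all of pass $j$ and ends inside the two adjacent fans. We claim that $w_j=\pm d_j$. By symmetry, assume that pass $j$ is upper.

First we count from the direction $e_3$. Each crossing of the two passes contributes its sign, up to a common factor $\pm1$. The only other place where $c_j$ might pass over $c_{j+1}$ is at segment $j$. At an S-segment this does not happen, because the fan containing $c_j$ lies below the fan containing $c_{j+1}$. At an F-segment it does not happen, because the two arcs lie on opposite sides of the vertical plane which bisects the segment. So the count is $\pm d_j$.

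When $e$ is given by Equation \ref{tilt}, we move $e_3$ linearly to $e$. We must check that the ray never meets the image of the boundary of the square. Cases 1 and 2 of \S\ref{crossing} apply to all the intermediate directions. Case 3 arises only when segment $j$ is an F-segment. There we choose the sign in Equation \ref{tilt} so that $e$ leans towards the side of the bisecting plane which contains $c_{j+1}$. The vector $\Psi$ points to the other side, so it misses all the rays. This proves the claim.

\step{Smoothing}
Take $\tau$ so small that $\lambda_\tau<\lambda$ and that the marking is an $(\eta/4)$-marking. Trim equal margins from the two sides, reducing the width to $\lambda_\tau/\lambda$, and rescale to width $1$. The aspect ratio is now $\lambda$. The errors in the marking grow by $O(\eta^2)$ during this process, so they stay below $\eta/2$. The crossing numbers do not change.

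All the vertices of the polygonal band were on its boundary, so the trimmed band has finitely many disjoint creases. Near a crease, the surface is part of the product of a line with a V-shaped plane curve. Replace a tiny piece of this curve, around the corner, by a smooth embedded arc of the same length. To do so, round the corner and restore the lost length with small wiggles. The product of the new curve with the line is smooth and isometric to the old one.

Doing this at every crease gives a paper band of aspect ratio $\lambda$. It has the same type as the trimmed band and is as close to it as we like. So it has an $\eta$-marking with $|w_j|=|d_j|\geq N$ for all $j$. This proves Lemma D.

\subsection{Proofs of the Theorems}
\label{end}

Fix a type, a word $W$ allowed by Lemma D, a number $\eta\leq\eta_1$, and an aspect ratio
\begin{equation}
\label{window}
\lambda\in(\lambda_W,\ \lambda_W+\eta^2/600].
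\end{equation}
Let $\mathcal P$ be the space of paper bands of this type and aspect ratio. For $w\in\Z^n$, let $U(w)\subset\mathcal P$ consist of the bands having an $\eta$-marking which spells $W$ and has crossing numbers $w$.

\step{The Locked Sets}
Each $U(w)$ is closed. Indeed, along a convergent sequence of bands the markings have a convergent subsequence, and the crossing numbers are locally constant.

Now suppose that all $|w_j|\geq N$, with $N$ as in Lemma L. Then each band in $U(w)$ has an $(\eta/2)$-marking with crossing numbers $w$. For all nearby bands, this is an $\eta$-marking with the same crossing numbers. So $U(w)$ is also open. Hence a bending which starts in $U(w)$ stays in $U(w)$. We call such a set {\it locked}.

By Lemma D, infinitely many of the locked sets $U(w)$ are nonempty. On the other hand, a given band lies in $U(w)$ for only finitely many $w$, because its $\eta$-markings form a compact set on which $w$ is locally constant. So each component of $\mathcal P$ meets only finitely many of the locked sets. Therefore $\mathcal P$ has infinitely many components.

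\step{The Main Theorem}
Take $\eta=\eta_1$. The ratio $(2+3\sqrt3)/\sqrt3$ is irrational. So the numbers $(2+3\sqrt3)k$, with $k\geq0$ of the required parity, are dense modulo $2\sqrt3$. Choose finitely many such $k$ whose residues leave gaps smaller than $\eta_1^2/600$, and let $a$ run over the integers $a\geq a_0$. The intervals in Equation \ref{window} then cover all sufficiently large $\lambda$. This proves the Main Theorem.

\step{The Confinement Theorem}
Take $W$ as long as we like, and then choose $\eta$. By Lemma \ref{shape}(3) and compactness, the image of cell $j$ of an $\eta$-marked band lies within $1+o(1)$ of $\phi(f_j)$. By Equation \ref{marking}, all the points $\phi(f_j)$ are within $n\eta$ of each other. So, if $\eta$ is small enough, every band with an $\eta$-marking which spells $W$ lies in a ball of radius $1+\epsilon$. Any band in a nonempty locked set has the required property. This proves the Confinement Theorem.

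\section{Discussion}

\subsection{Pulling Tight}

A natural way to look for the optimal band of a given type is to make a loose one and pull it tight. This is how the crisscross and the cup of [{\bf BrS}] were found. Our results show that this procedure can jam arbitrarily far from the optimum.

The constant $N$ in Lemma L does not depend on the aspect ratio. So the argument in \S\ref{end} applies to any continuous family of paper bands whose aspect ratios stay at most $\lambda_W+\eta^2/600$. If the family starts in a locked set, then every member has an $\eta$-marking, and so has aspect ratio at least $\lambda_W-n\eta$. We may choose $\lambda_W$ as large as we like, and then $n\eta$ as small as we like. This applies in particular to the ordinary Moebius band, whose infimal aspect ratio is $\sqrt3$.

\subsection{Open Questions}

The constants $\eta_1$, $N$ and $\Lambda$ come from compactness, and we have not estimated them. We do not know the smallest aspect ratio at which an unknotted untwisted cylinder can be locked.

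Our locks need a very large number of crossings in a bounded length. This is possible because ideal paper has no thickness, and so the proof says nothing about Gordian unknots made of rope. It would be interesting to find a locked band with so few crossings that it could be built.

Finally, our locks survive the addition of a small fixed length of paper. We do not know whether some unknotted bands need an arbitrarily large additional length before they can be opened.

\section{References}

\begingroup
\parindent 0pt
\parskip 6pt

[{\bf BrS}] B. E. Brown and R. E. Schwartz, {\it The crisscross and the cup: Two short $3$-twist paper Moebius bands}, arXiv:2310.10000

[{\bf CH}] A. Coward and J. Hass, {\it Topological and physical link theory are distinct}, Pacific J. Math. {\bf 276} (2015) pp 387--400

[{\bf CJ}] J. Cantarella and H. Johnston, {\it Nontrivial embeddings of polygonal intervals and unknots in $3$-space}, J. Knot Theory Ramifications {\bf 7} (1998) pp 1027--1039

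[{\bf CK}] C. Chicone and N. J. Kalton, {\it Flat embeddings of the M\"obius strip in $\R^3$}, Comm. Appl. Nonlinear Anal. {\bf 9} (2002) pp 31--50

[{\bf DP}] E. Denne and T. Patterson, {\it Bounded ribbonlength for knot families and multi-twist M\"obius bands}, arXiv:2509.18370

[{\bf H}] A. Hennessey, {\it Constructing many-twist M\"obius bands with small aspect ratios}, arXiv:2401.14639

[{\bf HW}] B. Halpern and C. Weaver, {\it Inverting a cylinder through isometric immersions and isometric embeddings}, Trans. Amer. Math. Soc. {\bf 230} (1977) pp 41--70

[{\bf KU}] Y. Kurono and M. Umehara, {\it Flat M\"obius strips of given isotopy type in $\R^3$ whose centerlines are geodesics or lines of curvature}, Geom. Dedicata {\bf 134} (2008) pp 109--130

[{\bf MS}] N. Montgomery and R. E. Schwartz, {\it The optimal twisted paper cylinder}, arXiv:2309.14033

[{\bf PPS}] P. Piera\'nski, S. Przyby{\l} and A. Stasiak, {\it Gordian unknots}, arXiv:physics/0103080

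[{\bf R}] P. R{\o}gen, {\it Embedding and knotting of flat compact surfaces in $3$-space}, Comment. Math. Helv. {\bf 76} (2001) pp 589--606

[{\bf S}] R. E. Schwartz, {\it The optimal paper Moebius band}, Ann. of Math. {\bf 201} (2025) pp 291--305

[{\bf Sa}] M. Sadowsky, {\it Ein elementarer Beweis f\"ur die Existenz eines abwickelbaren M\"obiusschen Bandes und die Zur\"uckf\"uhrung des geometrischen Problems auf ein Variationsproblem}, Sitzungsber. Preuss. Akad. Wiss. {\bf 22} (1930) pp 412--415

\endgroup

\end{document}
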